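\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mk}{\mathcal M_\kappa}
\newcommand{\bq}{{\bf q}}
\newcommand{\eps}{\epsilon}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\st}{\mathsf t}

\begin{document}
\title[Homogenization of operators of Kolmogorov type]{A structure theorem for operators of Kolmogorov type with applications to homogenization in velocity, position and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t$ in $\Omega\times\R^m\times\R$, where $\Omega$ is a Lipschitz graph domain and $A$ is real, uniformly elliptic and possibly non-symmetric. Suppose that $A$ is close, in the weak sense of homogenization, to constant matrices which may change with the point and the scale, and that the errors satisfy a Dini condition. We prove that the $L^p$ Dirichlet problem is then uniquely solvable for every $p$ for which the constant coefficient elliptic problems in $\Omega$ are solvable. We verify the hypothesis for all $A=a\circ\Lambda$, with $a$ H\"older continuous on a torus and $\Lambda$ an arbitrary affine map. This gives $L^p$ estimates for $2-\delta<p<\infty$, and Lipschitz estimates in $X$, which are uniform in all frequencies. We also identify the homogenized operator for $a(X/\eps,Y/\eps^\beta,t/\eps^2)$ for every $\beta>0$. When $\beta=2$ its coefficients depend on the velocity.
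\end{abstract}
\maketitle

\section{Introduction}

Let $m\ge2$, let $\psi:\R^{m-1}\to\R$ have Lipschitz constant at most $M$, and put
\begin{equation}\label{dom}
\Omega=\{X=(x,x_m)\mid x_m>\psi(x)\},\qquad D=\Omega\times\R^m\times\R,\qquad \Sigma=\partial D.
\end{equation}
Points are written $Z=(X,Y,t)$, for velocity, position and time, and $\sigma$ is surface measure on $\Sigma$. Given $\kappa>1$, let $\Mk$ be the set of real $m\times m$ matrices $A$ such that
\[
\kappa\,A\xi\cdot\xi\ge\max\{|\xi|^2,|A\xi|^2\}\quad\text{for all }\xi\in\R^m.
\]
This set is compact, convex and closed under transposition. For measurable $A:\R^{2m+1}\to\Mk$ we consider
\[
\cL_A:=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t .
\]

Dahlberg \cite{D} solved the $L^p$ Dirichlet problem for the Laplacian in Lipschitz domains for $2-\delta<p<\infty$, and Fabes and Salsa \cite{FS} treated the heat equation. Kenig and Shen \cite{KS}, building on unpublished work of Dahlberg, obtained estimates in this range which are uniform in periodic homogenization; see also \cite{CS,SZ}. Litsg{\aa}rd and Nystr\"om \cite{LN} proved that when $A=A(X)$ is symmetric, solvability passes from $\nabla_X\cdot(A\nabla_X)$ to $\cL_A$. From this they derived a homogenization theorem for $A(X/\eps)$.

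In that theory the medium is homogeneous in position and time. Once $A$ depends on $Y$, the transport term acts on the microstructure, and two obstacles appear. First, the boundary Harnack inequality of \cite{LN2}, on which \cite{LN} rests, requires $A$ to be independent of $y_m$. The recent extension \cite{N2} concerns constant coefficients. Second, periodicity is not Galilean invariant. In the frame moving with velocity $X_0$, a coefficient $a(Y/\eps^3)$ becomes $a((Y-tX_0)/\eps^3)$. This is quasi-periodic in time, with frequencies $k\cdot X_0/\eps^3$, $k\in\Z^m$, and the resonant velocities are dense. Uniform estimates therefore have to be proved without any Diophantine condition or separation of scales.

We accordingly work with the following class, which is invariant under Galilean translations and dilations:
\begin{equation}\label{class}
A=a\circ\Lambda,\qquad a\in C^\mu(\T^n;\Mk),\qquad \Lambda:\R^{2m+1}\to\R^n\text{ affine}.
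\end{equation}
Here $\T^n=\R^n/2\pi\Z^n$, $n\geq1$ and $0<\mu\le1$. Nothing is assumed about $\Lambda$. For example, $A$ can be periodic in $X$, $Y$ and $t$ at any finite number of unrelated scales.

\begin{definition}
Let $1<p<\infty$. We say that $D^p_A$ is \emph{uniquely solvable}, with constant $C$, if the following holds. For each $f\in L^p(\Sigma,d\sigma)$ there is exactly one weak solution of $\cL_Au=0$ in $D$ such that $N_*(u)\in L^p(\Sigma,d\sigma)$ and $u\to f$ non-tangentially $\sigma$-a.e., and this solution satisfies $\|N_*(u)\|_p\le C\|f\|_p$.
\end{definition}

The non-tangential maximal operator $N_*$ and the cylinders $Q_r(Z)$ are defined in Section \ref{s2}.

\begin{theorem}\label{T1}
There is $\delta=\delta(m,\kappa,M)>0$ such that, if $A$ is as in \eqref{class} and $2-\delta<p<\infty$, then $D_A^p$ is uniquely solvable. The constant depends only on $m,n,\kappa,M,p,\mu$ and $\|a\|_{C^\mu}$, and not on $\Lambda$. If $\Omega$ is convex, the same is true for $1<p<\infty$.
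\end{theorem}

\begin{theorem}\label{T2}
Let $A$ be as in \eqref{class} and let $\cL_Au=0$ in $Q_{2r}(Z)$. Then
\begin{equation}\label{lip}
\|\nabla_Xu\|_{L^\infty(Q_r(Z))}\le Cr^{-1}\sup_{Q_{2r}(Z)}|u|,
\end{equation}
where $C$ depends only on $m,n,\kappa,\mu$ and $\|a\|_{C^\mu}$.
\end{theorem}

By \cite{LN} and the classical examples for harmonic measure, no $p<2$ is admissible in Theorem \ref{T1} for all Lipschitz domains, even when $A=I$.

To describe the homogenized operators, let $a=a(\sx,\sy,\st):\T^{2m+1}\to\Mk$ be measurable, and let $\langle\cdot\rangle$ denote the mean over the torus. For $V,e\in\R^m$, let $\chi$ be the periodic solution, with $\nabla_\sx\chi\in L^2$ and zero mean in $\sx$, of
\begin{equation}\label{cell}
(\partial_\st-V\cdot\nabla_\sy)\chi=\nabla_\sx\cdot\big(a(e+\nabla_\sx\chi)\big),\quad\text{and put}\quad \bar a(V)e:=\langle a(e+\nabla_\sx\chi)\rangle .
\end{equation}
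Let $\bar a_\infty$ be the matrix obtained in the same way when $a$ is first replaced by its mean in $\sy$. It does not depend on $V$.

\begin{theorem}\label{T3}
Let $a:\T^{2m+1}\to\Mk$ be measurable, let $\beta>0$, and put
\[
A^\eps(Z)=a\Big(\frac X\eps,\frac Y{\eps^\beta},\frac t{\eps^2}\Big),\qquad
\bar A(X)=\begin{cases}\bar a(0)&\text{if }\beta<2,\\ \bar a(X)&\text{if }\beta=2,\\ \bar a_\infty&\text{if }\beta>2.\end{cases}
\]
\begin{itemize}
\item[(i)] If $f$ is continuous on $\Sigma$ with compact support, then the solutions $u_\eps$ of the Dirichlet problems for $\cL_{A^\eps}$ with data $f$ converge locally uniformly in $D$, as $\eps\to0$, to the solution $\bar u$ for $\cL_{\bar A}$.
\item[(ii)] If $a\in C^\mu$, $2-\delta<p<\infty$ and $f\in L^p(\Sigma,d\sigma)$, then $u_\eps$ converges locally uniformly to a solution $\bar u$ of $\cL_{\bar A}\bar u=0$ with non-tangential limit $f$. Moreover $\|N_*(u_\eps)\|_p+\|N_*(\bar u)\|_p\le C\|f\|_p$, with $C$ independent of $\eps$ and $\beta$.
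\end{itemize}
\end{theorem}

The intrinsic scaling is $\beta=3$, and there transport averages the position variable before diffusion sees it. The dependence on $X$ for $\beta=2$ does occur. If $a=(1+s\cos(\sx_1+\sy_1))I$, then expanding \eqref{cell} in $s$ gives $\bar a_{11}(V)=1-\frac{s^2}{2(1+V_1^2)}+O(s^3)$.

To our knowledge these are the first homogenization results for $\cL_A$ in which the diffusion matrix oscillates in position. The large-scale problem with friction and a periodic potential studied in \cite{Ga} is a different one. Uniform Lipschitz estimates go back to Avellaneda and Lin \cite{AL}, and to \cite{GS} for parabolic equations. The closest recent results are the following two.

Nystr\"om \cite{N1} solves the $L^2$ Dirichlet problem for symmetric, spatially periodic, time dependent parabolic operators in the half-space, and in graph domains compatible with the periodicity. For non-symmetric coefficients he obtains the $A_\infty$ property. Niu, Wang, Xu and Zhuge \cite{NWXZ} prove interior Lipschitz estimates for elliptic operators with arbitrary frequencies, so Theorem \ref{T2} is theirs when $A$ and $u$ depend on $X$ only. The count of lattice frequencies in Lemma \ref{count}, and its combination with a Dini criterion in which the constant matrix changes with the scale, are central in \cite{NWXZ}. We also use the excess decay method of \cite{AL,AS,AKM}, oscillating test functions \cite{MT}, and the splitting around resonant velocities which underlies velocity averaging \cite{GLPS}.

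Two ingredients are new. One is a construction of approximate correctors which resolves the competition between transport and diffusion at all but a few scales. The other is a supermartingale inequality for elliptic Poisson kernels of varying constant coefficient operators. It replaces both the Rellich identity and the boundary Harnack inequality for $\cL_A$, and it preserves the exponent $p$. We do not treat $(Y,t)$-dependent domains or the Neumann problem, and our continuity assumption is stronger than the square Dini condition used in \cite{KS,LN}.

Section \ref{s2} fixes notation. Section \ref{s3} states the structural theorems and deduces Theorems \ref{T1} and \ref{T2} from them. Section \ref{s4} contains local estimates. The structural theorems are proved in Sections \ref{s5}--\ref{s7}, and Theorem \ref{T3} in Section \ref{s8}.

\section{Preliminaries}\label{s2}

\subsection{Group law and cylinders}
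We use the group law and the dilations
\[
(\tilde X,\tilde Y,\tilde t)\circ(X,Y,t)=(\tilde X+X,\tilde Y+Y-t\tilde X,\tilde t+t),\qquad \delta_rZ=(rX,r^3Y,r^2t).
\]
Let $B_r=(-r,r)^m$, $Q_r=B_r\times B_{r^3}\times(-r^2,r^2)$ and $Q_r(Z)=Z\circ Q_r$. Then $Q_r\circ Q_s\subset Q_{r+s}$ and $Q_r^{-1}\subset Q_{2r}$. For $Z\in\Sigma$ put $\Delta_r(Z)=\Sigma\cap Q_r(Z)$. With $\bq=4m+2$ we have $|Q_r|\approx r^\bq$ and $\sigma(\Delta_r(Z))\approx r^{\bq-1}$. The height of $Z$ is $d(Z)=x_m-\psi(x)$.

We write $\nabla=\nabla_X$ and $T=\partial_t-X\cdot\nabla_Y$. The substitution $Z\mapsto Z_0\circ\delta_rZ$ turns $\cL_A$ into the operator with coefficients $A(Z_0\circ\delta_r\,\cdot)$, and $D$ into a domain of the form \eqref{dom}. We call this rescaling. The reflection $(X,Y,t)\mapsto(X,-Y,-t)$ preserves $D$, $\sigma$ and the family of cylinders. It turns the adjoint $\cL_A^*=\nabla\cdot(A^\top\nabla)+T$ into $\cL_{A^\dagger}$, where
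\[
A^\dagger(X,Y,t):=A(X,-Y,-t)^\top .
\]

\subsection{Weak solutions}
A weak solution of $-\cL_Av=\nabla\cdot F+g$ in an open set $U$ is a function with $v,\nabla v\in L^2_{\rm loc}(U)$ such that
\begin{equation}\label{weak}
\int A\nabla v\cdot\nabla\varphi-v\,T\varphi=\int g\varphi-F\cdot\nabla\varphi,\qquad\varphi\in C_0^\infty(U).
\end{equation}
We put $\|v\|_U=\|v\|_{L^2(U)}+\|\nabla v\|_{L^2(U)}$. We say that $v$ \emph{vanishes on} $\Sigma$ if $v$ and $\nabla v$ are locally square integrable up to $\Sigma$ and $v(\cdot,Y,t)$ has zero trace for a.e.\ $(Y,t)$. Such functions are extended by zero outside $D$.

Euclidean convolution in $(Y,t)$ commutes with $T$ and with the trace, and $T$ is tangent to $\Sigma$. This justifies the usual energy arguments. In particular one may test with $\varphi\, b'(v)$ whenever $b'$ is Lipschitz and $b'(v)$ vanishes on $\Sigma$, and the transport term is then $-\int b(v)T\varphi$.

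\subsection{The Dirichlet problem}
Let $F,g\in L^2(D)$ have bounded support. By Lions' lemma and the energy inequality, compare \cite{LN1}, the equation $-\cL_Aw=\nabla\cdot F+g$ has a unique solution which vanishes on $\Sigma$ and for large negative $t$, and for which $\|w\|_{D\cap\{t<t_1\}}<\infty$ for all $t_1$. We call it the \emph{energy solution}. Its norm is at most $C(\|F\|_2+\|g\|_2)$, where $C$ depends on $\kappa$ and on the time elapsed since the data were switched on. The same holds if $\Omega=\R^m$, and, with time reversed, for $\cL^*_A$. If $v$ is the energy solution of $-\cL_A^*v=h$, then
\begin{equation}\label{dual}
\int_D wh=\int_D gv-F\cdot\nabla v .
\end{equation}
If $F=0$ and $|g|\le1_{\{t_0<t<t_1\}}$, then $|w|\le t_1-t_0$ by comparison with a function of $t$.

For a compactly supported Lipschitz function $f$ let $u_f=f+w$, where $w$ is the energy solution of $-\cL_Aw=\cL_Af$. Then $u_f$ depends only on $f|_\Sigma$, and $\sup|u_f|\le\sup_\Sigma|f|$. By Lemma \ref{bdry} below, $u_f$ is continuous on $\overline D$. Uniform approximation defines $u_f$ for continuous, compactly supported $f$.

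\subsection{The non-tangential maximal operator}
For $Z\in\Sigma$ let $\Gamma(Z)=\{W\in D\mid W\in Q_{8d(W)}(Z)\}$ and $N_*(u)(Z)=\sup_{\Gamma(Z)}|u|$. Restricting the supremum to $d(W)<\rho$ gives $N_*^\rho(u)$. Fix $c_0=c_0(m,M)>0$ so small that, if $W\in D$ and $s=d(W)$, then $s/2<d<2s$ on $Q_{4c_0s}(W)$. This cylinder then lies in $\Gamma(Z)$ for every $Z$ in the surface cube of radius $s/2$ centered below $W$.

\subsection{Conventions}
Constants $C$, and small positive exponents $\nu$, depend only on the parameters of the statement being proved. The exponent $\nu$ may decrease finitely many times. It never depends on the Dini sum $\cD_\nu$ introduced below. Norms $\|\cdot\|_{C^k}$ are Euclidean.

\section{Statements of the structural theorems}\label{s3}

\begin{definition}\label{err}
For a constant matrix $\bar A$, let $\cE(A,\bar A)$ be the least $\eta\geq0$ such that
\[
\Big|\int (A-\bar A)\nabla v\cdot\Phi\Big|\le\eta\,\|\Phi\|_{C^2}\|v\|_U
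\]
whenever $U\subset Q_1$ is open, $\cL_Av=0$ in $U$, and $\Phi\in C_0^\infty(U;\R^m)$. Put $\cE(A,\bar A;Z,r)=\cE(A(Z\circ\delta_r\,\cdot),\bar A)$ and
\[
\eta_A(Z,r)=\min_{\bar A\in\Mk}\cE(A,\bar A;Z,r),\qquad \cD_\nu(A)=\sup_Z\sum_{j\in\Z}\eta_A(Z,2^j)^\nu .
\]
\end{definition}

Note that $\cE$ is Lipschitz in $\bar A$, and that $\eta_A\le C$. A change of variables gives
\begin{equation}\label{mono}
\cE(A,\bar A;Z',r')\le C(r/r')\,\cE(A,\bar A;Z,r)\quad\text{if }Q_{r'}(Z')\subset Q_r(Z).
\end{equation}
Hence rescaling changes $\cD_\nu(A)$ by at most a fixed factor.

For symmetric $S\in\Mk$ let $u_S$ be the positive solution of $\nabla\cdot(S\nabla u)=0$ in $\Omega$ which vanishes on $\partial\Omega$. It is unique up to a constant factor. The Poisson kernel $k_S$ with pole at infinity is defined by
\begin{equation}\label{kernel}
\int_\Omega u_S\,\nabla\cdot(S\nabla\varphi)\,dX=\int_{\R^{m-1}}\varphi(x,\psi(x))k_S(x)\,dx,\qquad\varphi\in C_0^\infty(\R^m).
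\end{equation}
We write $k_S\in B_q$, with constant $\Gamma_0$, if $(\fint_Ik_S^q)^{1/q}\le\Gamma_0\fint_Ik_S$ for all cubes $I\subset\R^{m-1}$. This is equivalent to the solvability of the $L^p$ Dirichlet problem for $\nabla\cdot(S\nabla)$ in $\Omega$, where $1/p+1/q=1$; see \cite{Ke}.

\begin{theorem}\label{S1}
Let $1<p<\infty$ and $1/p+1/q=1$. Assume that $k_S\in B_q$, with constant $\Gamma_0$, for all symmetric $S\in\Mk$. There is $\nu=\nu(m,\kappa,M,p,\Gamma_0)>0$ with the following property. If $A:\R^{2m+1}\to\Mk$ is measurable and $\cD_\nu(A^\dagger)<\infty$, then $D^p_A$ is uniquely solvable, with a constant depending only on $m,\kappa,M,p,\Gamma_0$ and $\cD_\nu(A^\dagger)$.
\end{theorem}

\begin{theorem}\label{S2}
There is $\nu=\nu(m,\kappa)>0$ such that, if $\cD_\nu(A)<\infty$, then \eqref{lip} holds with $C=C(m,\kappa,\cD_\nu(A))$.
\end{theorem}

\begin{theorem}\label{S3}
Let $a:\T^n\to\Mk$ have modulus of continuity $\Theta$, let $\Lambda$ be affine, and let $A=a\circ\Lambda$. There is $C=C(m,n,\kappa)$ such that, for all $Z$ and all $N\ge2$,
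\begin{equation}\label{few}
\#\big\{j\in\Z\mid\eta_A(Z,2^j)>C(\Theta(1/N)+1/N)\big\}\le C\log N .
\end{equation}
Consequently $\cD_\nu(A)\le C(m,n,\kappa,\nu)\big(1+\int_0^1\Theta(\rho)^\nu\,\frac{d\rho}{\rho}\big)$ for $0<\nu\le1$.
\end{theorem}

Theorems \ref{T1} and \ref{T2} follow from these three results. Indeed, $A^\dagger$ has the form \eqref{class} if $A$ does. By \cite{D,JK} and Gehring's lemma, $k_S\in B_q$ uniformly for some $q=q(m,\kappa,M)>2$. If $\Omega$ is convex, comparison with supporting half-spaces gives $\sup_Ik_S\le C\fint_Ik_S$, so every $q$ is admissible. We also see that H\"older continuity of $a$ can be relaxed to $\int_0^1\Theta^\nu d\rho/\rho<\infty$.

\section{Local regularity and boundary estimates}\label{s4}

\subsection{Energy estimates and local regularity}
We use the following known facts, whose constants depend only on $m$ and $\kappa$. If $w\ge0$ is a subsolution in $Q_{2r}$, then
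\begin{equation}\label{sub}
r\Big(\fint_{Q_r}|\nabla w|^2\Big)^{1/2}+\sup_{Q_r}w\le C\fint_{Q_{2r}}w .
\end{equation}
There are $\varrho,t_*\in(0,1)$ such that non-negative supersolutions in $Q_1$ satisfy
\begin{equation}\label{wh}
\int_{Q_\varrho(0,0,-t_*)}w\le C\inf_{Q_\varrho}w .
\end{equation}
In particular, solutions are locally H\"older continuous. See \cite{GIMV}, and \cite[Section 7]{DMNZ} for the present generality. The kinetic Poincar\'e inequality \cite{NZ}, together with \eqref{sub}, shows that solutions in $Q_{Cr}$ satisfy
\begin{equation}\label{poin}
\operatorname*{osc}_{Q_r}v\le Cr\fint_{Q_{Cr}}|\nabla v| .
\end{equation}

\begin{lemma}\label{bdry}
Let $0\in\partial\Omega$, and let $\cL_Av=0$ in $D\cap Q_1$ with $\|v\|_{D\cap Q_1}<\infty$. If $k\in\R$ and $w=(v-k)_+$ vanishes on $\Sigma$, then $w$ is a subsolution in $Q_1$ and
\[
\sup_{Q_r}w\le Cr^\alpha\sup_{Q_1}w,\qquad 0<r<1,\quad\alpha=\alpha(m,\kappa,M)>0 .
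\]
If $v$ vanishes on $\Sigma$ and $|v|\le1$, then $v$ has bounded H\"older norm in $Q_{3/4}$, and
\begin{equation}\label{layer}
\int_{D\cap Q_{3/4}}|\nabla v|^2d^{-\nu}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\varphi\,b'(v)$, where $\varphi\ge0$ and $b$ is a convex approximation of $(\cdot-k)_+$, shows that $w$ is a subsolution. It is zero on a fixed portion of $Q_\varrho(0,0,-t_*)$. So \eqref{wh}, applied to $\sup_{Q_1}w-w$, gives $\sup_{Q_\varrho}w\le(1-1/C)\sup_{Q_1}w$, and we iterate. Combined with the interior estimate, this gives H\"older continuity.

For \eqref{layer}, test with $v\phi^2\varpi$, where $\phi$ is a cutoff function and $\varpi=\max\{d,s\}^{-\nu}$. We have $T\varpi=0$ and $|\nabla\varpi|\le C\nu\varpi/d$. Since $\varpi$ is non-increasing in $x_m$, Hardy's inequality $\int(v\phi)^2\varpi d^{-2}\le4\int|\partial_{x_m}(v\phi)|^2\varpi$ holds. Hence the term containing $\nabla\varpi$ can be absorbed if $\nu$ is small. The remaining terms are at most $C\int_{D\cap Q_1}d^{-\nu}$. Let $s\to0$.
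\end{proof}

\subsection{Estimates for constant coefficients}
In this subsection $0\in\partial\Omega$, the matrices $S,S'\in\Mk$ are symmetric, $U_S=u_S/u_S(e_m)$, and $k_S$ is the kernel \eqref{kernel} of $U_S$. Put $\Phi(r)=U_S(re_m)$. We recall the classical estimates, see \cite{Ke}:
\begin{equation}\label{ell}
\sup_{B_r}U_S\approx\Phi(r)\approx\Phi(2r),\qquad\int_{(-r,r)^{m-1}}k_S\approx r^{m-2}\Phi(r).
\end{equation}
Let $w$ solve $\nabla\cdot(S\nabla w)=0$ in $\Omega\cap B_r$ and vanish on $\partial\Omega\cap B_r$. If $w\geq0$, the boundary Harnack inequality says that $w=\lambda(1+O(\theta^\gamma))U_S$ in $B_{\theta r}$ for small $\theta$, where $\lambda\geq0$ is a constant and $\gamma=\gamma(m,\kappa,M)>0$. Writing a general $w$ as a difference, we get
\begin{equation}\label{bhp}
\inf_{c\in\R}\sup_{B_{\theta r}}|w-cU_S|\le C\theta^\gamma\frac{\Phi(\theta r)}{\Phi(r)}\sup_{B_r}|w|,\qquad0<\theta\le1 .
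\end{equation}

Fix $L=L(m,M)\geq16$ so that the graph of $\psi$ over $[-1,1]^{m-1}$ lies in $B_{L/16}$. Under the hypothesis of Theorem \ref{S1}, Gehring's lemma gives $k_S\in B_{q_2}$ uniformly for some $q_2>q$. Fix $q_1\in(q,q_2)$.

\begin{lemma}\label{cont}
Assume the hypothesis on the kernels in Theorem \ref{S1}, and let $I_0=(-\frac12,\frac12)^{m-1}$. Then
\[
\sup_{B_L}|U_S-U_{S'}|+\|k_S-k_{S'}\|_{L^{q_1}(I_0)}\le C|S-S'|^\nu .
\]
\end{lemma}

\begin{proof}
We may assume that $s=|S-S'|$ is small. Let $R\gg L$, and let $w$ solve $\nabla\cdot(S\nabla w)=0$ in $\Omega\cap B_R$ with the boundary values of $U_{S'}$. The energy estimate gives $\|w-U_{S'}\|_2\le CR^Cs$. Interpolating with the H\"older estimate, we get $|w-U_{S'}|\le CR^Cs^\nu$ in $B_L$. Also $w=\lambda(1+O(R^{-\gamma}))U_S$ in $B_L$, and $\lambda$ is determined up to the same errors by evaluation at $e_m$. Taking $R$ to be a small negative power of $s$ proves the first estimate.

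Let $k_S^P$ be the density, with respect to $dx$, of elliptic measure with pole $P=Re_m$. Flattening the boundary produces real symmetric coefficients independent of $x_m$. By \cite[Theorem 1.1]{AAH}, the solution operator of the $L^2$ Dirichlet problem for such coefficients is locally Lipschitz in the $L^\infty$ norm of the coefficients. That is, the solutions $u,u'$ for $S,S'$ with the same data $f$ satisfy
\[
\sup_{h>0}\|(u-u')(x,\psi(x)+h)\|_{L^2(dx)}\le Cs\|f\|_2 .
\]
Interior estimates for $\nabla\cdot(S\nabla(u-u'))=\nabla\cdot((S'-S)\nabla u')$ then give $|u(P)-u'(P)|\le Cs\|f\|_2$. Thus $\|k_S^P-k^P_{S'}\|_2\le Cs$.

Fix a non-negative $\varphi\in C_0^\infty(B_L)$ equal to $1$ on the graph over $I_0$. By \eqref{kernel}, \eqref{ell} and the first estimate, $\int\varphi k_S\approx1$ and $|\int\varphi(k_S-k_{S'})|\le Cs^\nu$. The boundary Harnack inequality for the Green function gives
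\[
k_S=(1+O(R^{-\gamma}))\frac{\int\varphi k_S}{\int\varphi k_S^P}\,k_S^P\quad\text{on }I_0,\qquad\int\varphi k_S^P\ge R^{-C}.
\]
Hence $\|k_S-k_{S'}\|_{L^1(I_0)}\le C(s^\nu+R^{-\gamma}+R^Cs)$. Choose $R$ as before, and interpolate with the uniform bound in $L^{q_2}(I_0)$.
\end{proof}

\begin{lemma}\label{decay}
Let $\cL_Sv=0$ in $D\cap Q_1$, let $v$ vanish on $\Sigma$, and let $|v|\le1$. Then there is a constant $c$, $|c|\le C$, such that
\[
\sup_{Q_r}|v-cU_S|\le Cr^\nu\Phi(r),\qquad 0<r\le1/2 .
\]
\end{lemma}

\begin{proof}
Translations in $Y$ and $t$ preserve the problem. Applying Lemma \ref{bdry} repeatedly to difference quotients, as in \cite[Section 5.3]{CC}, we find that every derivative of $v$ in $(Y,t)$ is a solution which vanishes on $\Sigma$ and is bounded in $Q_{1/2}$. Say that $(P_s)$ holds if each such derivative $w$, including $v$ itself, satisfies
\[
\sup_{X\in B_r}|w(X,Y,t)|\le C_w\Phi(r)r^{-s}\quad\text{for }r\le1/2\text{ and }(0,Y,t)\in Q_{1/2}.
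\]
Here $C_w$ may depend on the order of the derivative. By \eqref{ell}, $(P_s)$ holds for a large odd integer $s$.

Assume $(P_s)$, and fix $w$ and $(Y,t)$. As a function of $X$, $w$ solves $\nabla\cdot(S\nabla w)=Tw$, and $|Tw|\le C\Phi(r)r^{-s}$ in $B_r$. Let $c_r$ attain the infimum in $E(r)=\Phi(r)^{-1}\inf_c\sup_{B_r}|w-cU_S|$. In $\Omega\cap B_r$ we subtract from $w-c_rU_S$ the Green potential of the right-hand side, which is $O(\Phi(r)r^{2-s})$, and we apply \eqref{bhp}. For a fixed small $\theta$ this gives
\[
E(\theta r)\le\tfrac12E(r)+Cr^{2-s},\qquad|c_{\theta r}-c_r|\le C(E(r)+E(\theta r)).
\]
If $s\ge3$, iteration yields $E(r)+|c_r|\le Cr^{2-s}$, which is $(P_{s-2})$. So $(P_1)$ holds. With $s=1$, the same inequalities show that $E(r)\le Cr^\nu$ and that $c_r$ converges to some $c$ at this rate. This proves the lemma on the slice $(Y,t)=0$. Finally, $(P_1)$ for the first derivatives gives $|v(X,Y,t)-v(X,0,0)|\le Cr\Phi(r)$ in $Q_r$.
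\end{proof}

\section{Proof of the structural estimates and of Theorem \ref{S2}}\label{s5}

\subsection{Approximation by constant coefficients}

\begin{lemma}\label{approx}
Let $0\in\partial\Omega$, or let $\Omega=\R^m$. Let $\bar A\in\Mk$ and $\eta=\cE(A,\bar A)$. Suppose that $\cL_Av=0$ in $D\cap Q_1$, that $v$ vanishes on $\Sigma$, and that $|v|\le1$. Then there is a solution $\bar v$ of $\cL_{\bar A}\bar v=0$ in $D\cap Q_{1/2}$, vanishing on $\Sigma$, such that $\sup_{Q_{1/4}}|v-\bar v|\le C\eta^\nu$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $\phi\in C_0^\infty(Q_{3/4})$ equal $1$ on $Q_{1/2}$, and put $F=\phi(A-\bar A)\nabla v$. Let $w$ be the energy solution of $-\cL_{\bar A}w=\nabla\cdot F$, and set $\bar v=v-w$. Then $\cL_{\bar A}\bar v=0$ in $D\cap Q_{1/2}$ and $\|w\|_{Q_1}\le C$. By \eqref{sub} and Lemma \ref{bdry}, applied to $v$ and to $\bar v$, the function $w$ has bounded H\"older norm in $Q_{1/3}$.

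Given $h\in C_0^\infty(Q_1)$, let $g$ be the energy solution of $-\cL^*_{\bar A}g=h$ in $D$. By \eqref{dual}, $\int wh=-\int F\cdot\nabla g$. Let $\zeta(X)$ be a smooth function with values in $[0,1]$ which is $0$ for $d<s$ and $1$ for $d>2s$, with $|\nabla^j\zeta|\le Cs^{-j}$. If $\Omega=\R^m$, take $\zeta=1$. By \eqref{layer},
\[
\Big|\int(1-\zeta)F\cdot\nabla g\Big|\le Cs^{\nu}\|h\|_2 .
\]
Interior estimates for the hypoelliptic operator $\cL_{\bar A}^*$ give $\|\zeta\phi\nabla g\|_{C^2}\le Cs^{-k}\|h\|_{C^k}$ for some $k=k(m)$. Definition \ref{err} therefore bounds $|\int\zeta F\cdot\nabla g|$ by $C\eta s^{-k}\|h\|_{C^k}$. Optimizing in $s$, we get $|\int wh|\le C\eta^\nu\|h\|_{C^k}$. Taking for $h$ a Euclidean mollifier of radius $\rho$ gives $|w|\le C(\rho^\nu+\eta^\nu\rho^{-C})$ in $Q_{1/4}$. It remains to optimize in $\rho$.
\end{proof}

\begin{lemma}\label{unique}
If $\bar A_1,\bar A_2\in\Mk$ and $\cE(A,\bar A_i)\le\eta$ for $i=1,2$, then $|\bar A_1-\bar A_2|\le C\eta^{1/5}$.
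\end{lemma}

\begin{proof}
We may assume that $\eta<1$. Let $A'=A$ in $Q_1$ and $A'=\bar A_1$ elsewhere. Given a unit vector $e$, choose $\ell\in C_0^\infty(Q_3)$ equal to $e\cdot X$ in $Q_2$. Let $w$ be the energy solution in $\R^{2m+1}$ of $-\cL_{A'}w=\nabla\cdot((A'-\bar A_1)\nabla\ell)$, and put $v=\ell+w$. Then $\cL_Av=0$ in $Q_1$, $\|v\|_{Q_1}\le C$, and
\[
-\cL_{\bar A_1}w=\nabla\cdot\big(1_{Q_1}(A-\bar A_1)\nabla v\big).
\]
Fix $\phi\in C_0^\infty(Q_1)$ with $\int\phi=1$, and apply \eqref{dual} with $h=\partial_{x_j}\phi$. The adjoint solution is smooth. Cutting it off within distance $s$ of $\partial Q_1$ gives $|\int\phi\nabla w|\le C(s^{1/2}+\eta s^{-2})$. Hence $\int\phi\nabla v=e+O(\eta^{1/5})$. On the other hand, $|(\bar A_1-\bar A_2)\int\phi\nabla v|\le C\eta$ by Definition \ref{err}.
\end{proof}

\subsection{Proof of Theorem \ref{S2}}
Let $u$ be a solution in $Q_1$ with $|u|\le1$, and let $\ell$ range over affine functions of $X$. With $K_0\geq1$ to be chosen, put
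\[
H(r)=\inf_\ell\Big\{|\nabla\ell|+K_0r^{-1}\sup_{Q_r}|u-\ell|\Big\}.
\]
Then $\operatorname{osc}_{Q_r}u\le CrH(r)$. Let $\ell$ be optimal, $E=\sup_{Q_r}|u-\ell|$ and $\eta=\eta_A(0,r)$. Lemma \ref{approx}, applied to $u-u(0)$, gives a constant coefficient solution $\bar u$ within $C\eta^\nu rH(r)$ of $u$ in $Q_{r/4}$. The function $\bar u-\ell$ is also such a solution. By interior estimates it differs from an affine function of $X$ by $O(\theta^2)$ times its supremum in $Q_{\theta r}$. Thus
\[
H(\theta r)\le|\nabla\ell|+C_1(1+K_0\theta)E/r+C(\theta,K_0)\eta^\nu H(r),
\]
with $C_1=C_1(m,\kappa)$. Taking $K_0=2C_1$ and a dyadic $\theta$ with $C_1\theta\le1/2$, we get $H(\theta r)\le(1+C\eta^\nu)H(r)$. Since $\cD_\nu(A)<\infty$, it follows that $\operatorname{osc}_{Q_r}u\le Cr$ for all $r\le1$. Applying this at every point, after rescaling, gives \eqref{lip}.\qed

\subsection{The boundary estimate}
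For $Z\in\Sigma$ put $v_r^*(Z)=r^{-1}\sup_{Q_r(Z)}|v|$. Let $C_0=2L+2$.

\begin{lemma}\label{key}
Assume the hypothesis on the kernels in Theorem \ref{S1}. There is $\nu>0$ such that the following holds if $\cD_\nu(A)<\infty$. Let $Z_0\in\Sigma$, let $\cL_Av=0$ in $D\cap Q_{C_0R}(Z_0)$, and let $v$ vanish on $\Sigma$. Then
\[
\Big(\fint_{\Delta_R(Z_0)}(v^*_r)^{q_1}\,d\sigma\Big)^{1/q_1}\le\frac CR\sup_{Q_{C_0R}(Z_0)}|v|,\qquad0<r\le R .
\]
\end{lemma}

\begin{proof}
Rescale so that $Z_0=0$, $R=1$ and $|v|\le1$. Fix $(Y_0,t_0)\in B_1\times(-1,1)$. It suffices to prove that
\begin{equation}\label{slice}
\int_{(-1,1)^{m-1}}v_r^*\big((x,\psi(x)),Y_0,t_0\big)^{q_1}dx\le C .
\end{equation}

Let $\theta\leq1/16$ be a small dyadic number. Subdivide $(-1,1)^{m-1}$ repeatedly, each cube of side $\ell$ into children of side $\theta\ell$. For a cube $I$ with side $\ell$ and center $x_I$, put
\[
X_I=(x_I,\psi(x_I)),\quad Z_I=(X_I,Y_0,t_0),\quad Q_I=Q_{L\ell}(Z_I),\quad\eta_I=\eta_A(Z_I,L\ell).
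\]
Let $\bar A_I$ attain the minimum defining $\eta_I$, and let $S_I$ be its symmetric part, so that $\cL_{\bar A_I}=\cL_{S_I}$. Let $U_I$ be $u_{S_I}$ normalized by $U_I(X_I+\ell e_m)=1$, and let $k_I$ be its kernel. With $K_0\geq1$ to be chosen, define
\[
H(I)=\inf_{c\in\R}\Big\{|c|+K_0\sup_{Q_I}|v-cU_I|\Big\},\qquad\rho(I)=\int_Ik_I^{q_1}dx .
\]
By \eqref{ell} and the $B_{q_1}$ condition,
\begin{equation}\label{size}
\sup_{Q_I}|v|\le CH(I),\qquad\rho(I)\approx\ell^{m-1-q_1}.
\end{equation}

Let $J$ be a child of $I$, and put $\lambda_J=U_I(X_J+\theta\ell e_m)\geq1/C_\theta$. Since $Q_J\subset Q_I$, \eqref{mono} and Lemma \ref{unique} give $|S_I-S_J|\le C_\theta\eta_I^{1/5}$. Lemma \ref{cont}, rescaled to $J$, now gives
\begin{equation}\label{switch}
\sup_{Q_J}|\lambda_J^{-1}U_I-U_J|\le C_\theta\eta_I^\nu,\qquad\lambda_J^{q_1}\rho(J)\le(1+C_\theta\eta_I^\nu)\int_Jk_I^{q_1}dx .
\end{equation}

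We claim that, for suitable $K_0$ and $\theta$,
\begin{equation}\label{step}
H(J)\le(1+C\eta_I^\nu)\lambda_JH(I).
\end{equation}
Let $c$ be optimal for $H(I)$, and let $E=\sup_{Q_I}|v-cU_I|$. Lemma \ref{approx} gives a solution $\bar v$ for $\cL_{S_I}$, vanishing on $\Sigma$, with $|v-\bar v|\le C\eta_I^\nu H(I)$ in $Q_{L\ell/4}(Z_I)$. This cylinder contains $Q_{L\ell/8}(Z_J)$. There $\bar v-cU_I$ is a solution for $\cL_{S_I}$ bounded by $E'=E+C\eta_I^\nu H(I)$. By Lemma \ref{decay} there is $c'$ with
\[
|c'|\le C_1E',\qquad\sup_{Q_J}|\bar v-(c+c')U_I|\le C_1\theta^\nu\lambda_JE',
\]
where $C_1\geq1$ is independent of $\theta$ and $K_0$. We use $\lambda_J(c+c')$ as a competitor for $H(J)$. Together with \eqref{switch}, this gives
\[
H(J)\le\lambda_J\big(|c|+C_1E+K_0C_1\theta^\nu E\big)+C(\theta,K_0)\eta_I^\nu H(I).
\]
Choose $K_0=2C_1$ and $C_1\theta^\nu\le1/2$. The expression in parentheses is then at most $H(I)$, and \eqref{step} follows.

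Combining \eqref{switch} and \eqref{step}, and summing over the children of $I$, we obtain
\[
\sum_JH(J)^{q_1}\rho(J)\le(1+C\eta_I^\nu)H(I)^{q_1}\rho(I).
\]
Let $\Pi(J)$ be the product of the factors $1+C\eta_I^\nu$ over the strict ancestors $I$ of $J$. The last inequality says that the sum of $H(J)^{q_1}\rho(J)/\Pi(J)$ over a generation does not increase from one generation to the next. An ancestor $I$ of side $\ell$ satisfies $Q_I\subset Q_{2L\ell}(Z_J)$. So \eqref{mono} gives $\Pi(J)\le\exp(C\cD_\nu(A))$. By \eqref{size}, for the generation of any side $\ell$,
\[
\sum_J\ell^{m-1}\Big(\ell^{-1}\sup_{Q_J}|v|\Big)^{q_1}\le C .
\]
If $\theta\ell<r\le\ell$ and $x\in J$, then $Q_r((x,\psi(x)),Y_0,t_0)\subset Q_J$. This proves \eqref{slice}.
\end{proof}

\section{The $L^p$ Dirichlet problem: Theorem \ref{S1}}\label{s6}

Since $\cD_\nu(A^\dagger)<\infty$, Lemma \ref{key} applies to solutions of $\cL_A^*v=0$. Let $p_1<p$ be the exponent dual to $q_1$. Fix $Z_0\in\Sigma$ and $W\in\Gamma(Z_0)$, and put $s=d(W)$. Let $h$ be supported in $Q_{c_0s}(W)\subset Q_{9s}(Z_0)$, with $|h|\le s^{-\bq}$. Let $v$ be the energy solution of $-\cL_A^*v=h$. Put $R_j=2^js$ and
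\[
\mathcal A_5=\Delta_{R_6}(Z_0),\qquad\mathcal A_j=Q_{R_{j+1}}(Z_0)\setminus Q_{R_j}(Z_0)\quad\text{for }j>5 .
\]

Let $Z'\in\mathcal A_j$ and $Q'=Q_{2c_1R_j}(Z')$, with $c_1=c_1(m,M)$ small. Then $Q'$ misses the support of $h$, and for $j>5$ it misses $Q_{R_j/2}(Z_0)$. By \eqref{dual}, $\int_{Q'}|v|=\int wh$, where $w$ is the energy solution of $-\cL_Aw=1_{Q'}\operatorname{sgn}v$. We have $|w|\le CR_j^2$ everywhere. Hence, by Lemma \ref{bdry}, $|w|\le C2^{-j\alpha}R_j^2$ on the support of $h$. Now \eqref{sub} gives
\begin{equation}\label{green}
\sup_{Q_{c_1R_j}(Z')}|v|\le C2^{-j\alpha}R_j^{2-\bq}.
\end{equation}
We cover $\Sigma\cap\mathcal A_j$ by boundedly many surface cubes of radius $c_1R_j/C_0$. Lemma \ref{key} yields
\begin{equation}\label{annuli}
\|v_r^*\|_{L^{q_1}(\Sigma\cap\mathcal A_j)}\le C2^{-j\alpha}R_j^{(1-\bq)/p_1},\qquad r\le c_1R_j/C_0 .
\end{equation}

\subsection{Existence}
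Let $f$ be Lipschitz with compact support, and let $f_r=f\,(1-d/r)_+$ in $\overline D$. Then $u_f=u_{f_r}$. For small $r$, \eqref{dual} gives
\[
\Big|\int u_fh\Big|=\Big|\int_D A\nabla f_r\cdot\nabla v+v\,Tf_r\Big|\le\frac Cr\int_{\{0<d<r\}}|f||\nabla v|+o(1).
\]
Each point with $0<d<r$ belongs to $Q_{Cr}(Z)$ for all $Z$ in a subset of $\Sigma$ of measure at least $r^{\bq-1}/C$. By Fubini's theorem and \eqref{sub}, the main term is at most
\[
C\int_\Sigma\Big(\sup_{Q_{Cr}(Z)}|f|\Big)v^*_{2Cr}(Z)\,d\sigma(Z).
\]
Let $r\to0$, and use H\"older's inequality and \eqref{annuli}. With $M_\sigma$ the Hardy--Littlewood maximal operator on $\Sigma$, we obtain
\[
\Big|\int u_fh\Big|\le C\sum_{j\ge5}2^{-j\alpha}\Big(\fint_{\Delta_{R_{j+1}}(Z_0)}|f|^{p_1}d\sigma\Big)^{1/p_1}\le CM_\sigma(|f|^{p_1})(Z_0)^{1/p_1}.
\]
Choose $h=s^{-\bq}1_{Q_{c_0s}(W)}\operatorname{sgn}u_f$. By \eqref{sub}, the same bound holds for $|u_f(W)|$. As $p_1<p$, it follows that $\|N_*(u_f)\|_p\le C\|f\|_p$.

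Given $f\in L^p$, choose compactly supported Lipschitz functions $f_k\to f$ in $L^p$. The solutions $u_{f_k}$ converge locally uniformly. By \eqref{sub} the limit $u$ is a weak solution, and $\|N_*(u-u_{f_k})\|_p\le C\|f-f_k\|_p$. The non-tangential upper limit of $|u-f|$ is at most $N_*(u-u_{f_k})+|f-f_k|$ for every $k$, so it vanishes a.e.

\subsection{Uniqueness}
Let $u$ be a solution with $N_*(u)\in L^p$ and non-tangential limit $0$ a.e. Let $R=R_j$ be large and $r$ small. Put $\Xi=\zeta\phi$, where $\zeta(X)$ is a cutoff equal to $0$ for $d<r$ and to $1$ for $d>2r$, and $\phi\in C_0^\infty(Q_{2R}(Z_0))$ equals $1$ on $Q_R(Z_0)$. Applying \eqref{dual} to $u\Xi$ gives
\begin{equation}\label{rep}
\int uh=\int u\,A\nabla\Xi\cdot\nabla v-v\,A\nabla u\cdot\nabla\Xi+uv\,T\Xi .
\end{equation}
Here $|\nabla\zeta|\le C/r$ and $T\zeta=0$, while $R|\nabla\phi|+R^2|T\phi|\le C1_{\mathcal A_j}$.

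Let $G\subset\{\rho\le d\le2\rho\}$ stay away from the support of $h$. Covering $G$ by cylinders of radius $c_0\rho$ and using \eqref{sub}, we find
\[
\int_G|u||\nabla v|+|v||\nabla u|+\rho^{-1}|uv|\le C\rho\int_{G'}N_*^{C\rho}(u)\,v^*_{C\rho}\,d\sigma ,
\]
where $G'$ is the set of $Z\in\Sigma$ for which $Q_{C\rho}(Z)$ meets $G$. Hence the terms of \eqref{rep} containing $\nabla\zeta$ are at most $C\|N_*^{Cr}(u)\|_p\|v^*_{Cr}\|_{L^q(\Delta_{3R}(Z_0))}$. This tends to $0$ as $r\to0$, by \eqref{annuli} and dominated convergence.

For the terms containing derivatives of $\phi$, we sum over dyadic heights $\rho\le CR$. We use \eqref{annuli} when $\rho$ is a small multiple of $R$ or less, and \eqref{green} with \eqref{sub} otherwise. The total is at most
\[
C\sum_\rho\frac\rho R\,R^{(1-\bq)/p}\|N_*(u)\|_p\le CR^{(1-\bq)/p}\|N_*(u)\|_p .
\]
Letting $R\to\infty$ gives $\int uh=0$. Since $W$ and $h$ are arbitrary, $u\equiv0$. This proves Theorem \ref{S1}.\qed

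\section{Quasi-periodic coefficients: Theorem \ref{S3}}\label{s7}

\subsection{Three types of modes}
Consider finitely many modes $e_k=e^{i(\xi_k\cdot X+\zeta_k\cdot Y+\tau_kt)}$, $k\in\cK$, and a number $K\geq4$. Suppose that $\cK$ is partitioned into diffusive, transported and slow modes, in such a way that
\begin{equation}\label{types}
\begin{aligned}
&|\xi_k|^2\ge K\ \text{ and }\ |\zeta_k|\le|\xi_k|^2/K&&\text{for }k\in\cK_d,\\
&|\zeta_k|+|\tau_k|\ge K(1+|\xi_k|^2)/2&&\text{for }k\in\cK_t,\\
&|\xi_k|^2,\ |\zeta_k|,\ |\tau_k|\le1/K&&\text{for }k\in\cK_s.
\end{aligned}
\end{equation}
Only the diffusive modes need a corrector.

\begin{lemma}\label{modes}
Let $e\in\R^m$, $\chi=\sum_{\cK_d}\chi_ke_k$ and $F=\sum_\cK F_ke_k$, where $F_k\in\mathbb C^m$. Put
\[
\bar F=\sum_{\cK_s}F_k,\qquad b=\sum_\cK|F_k|+\sum_{\cK_d}|\xi_k||\chi_k|,
\]
\[
\eta=\|A^\top(e+\nabla\chi)-F\|_{L^2(Q_1)}+bK^{-1/7}+\sum_{\cK_d}\frac{|\xi_k\cdot F_k+\tau_k\chi_k|}{|\xi_k|}.
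\]
If $\cL_Av=0$ in an open set $U\subset Q_1$ and $\phi\in C_0^\infty(U)$, then
\[
\Big|\int\phi\,(A^\top e-\bar F)\cdot\nabla v\Big|\le C\eta\|\phi\|_{C^2}\|v\|_U .
\]
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_{C^2}=\|v\|_U=1$. Testing \eqref{weak} with $\phi\chi$ gives
\[
\int\phi\,A^\top e\cdot\nabla v=\int\phi\,A^\top(e+\nabla\chi)\cdot\nabla v-\int v\,T(\phi\chi)+\int\chi\,A\nabla v\cdot\nabla\phi .
\]
The last term is $O(bK^{-1/2})$. We replace $A^\top(e+\nabla\chi)$ by $F$, at a cost of at most $C\eta$, and treat the modes separately. For slow modes $|e_k-1|\le CK^{-1/2}$ in $Q_1$, so they contribute $\int\phi\bar F\cdot\nabla v+O(bK^{-1/2})$.

We have $Te_k=i(\tau_k-\zeta_k\cdot X)e_k$. After an integration by parts, a diffusive mode therefore contributes
\[
-\int v\,e_k\big[i\phi(\xi_k\cdot F_k+\tau_k\chi_k)+F_k\cdot\nabla\phi+\chi_kT\phi-i\chi_k\phi\,\zeta_k\cdot X\big].
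\]
A second integration by parts in $X$ gains a factor $|\xi_k|^{-1}$. Since $|\zeta_k|\le|\xi_k|^2/K$, these contributions add up to at most $C\eta$.

It remains to show that $|\int\phi\,e_k\,\partial_{x_j}v|\le CK^{-1/7}$ for a transported mode. We drop the index on the frequencies, and put $\lambda=|\zeta|+|\tau|$, $\omega(X)=\tau-\zeta\cdot X$ and $s=K^{-2/7}$. The resonant set $\{X\in B_1\mid|\omega|\le2s\lambda\}$ has measure at most $Cs$. Let $\varpi(X)$ be a cutoff which is $0$ where $|\omega|\le s\lambda$ and $1$ where $|\omega|\ge2s\lambda$, with $|\nabla^l\varpi|\le Cs^{-l}$. The part of the integral carrying $1-\varpi$ is $O(s^{1/2})$. For the other part put
\[
\Psi=\partial_{x_j}(\phi\varpi)+i\xi_j\phi\varpi,\qquad\varphi=\Psi e_k/(i\omega).
\]
Then $T\varphi=\Psi e_k+e_kT\Psi/(i\omega)$. Using $\varphi$ in \eqref{weak}, we get
\[
\int\phi\varpi e_k\,\partial_{x_j}v=-\int v\Psi e_k=-\int A\nabla v\cdot\nabla\varphi+\int v\,e_k\frac{T\Psi}{i\omega}.
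\]
Both $|\nabla\varphi|$ and $|T\Psi/\omega|$ are at most $C(s^{-1}+|\xi|)^2/(s\lambda)\le Cs^{-3}/K$. Since $s^{1/2}=s^{-3}/K=K^{-1/7}$, the proof is complete.
\end{proof}

The next lemma is known; see \cite{NWXZ} and the references given there. We include the short proof.

\begin{lemma}\label{count}
Let $\ell$ be a linear map from $\R^n$ to a Euclidean space, and let $R\ge1$. The non-zero values of $|\ell k|$, for $k\in\Z^n$ with $|k|\le R$, lie in a union of at most $n$ intervals of the form $[\lambda,nR^n\lambda]$.
\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_n$ successively among these lattice points, so that $k_i$ minimizes $|\ell k|$ outside the span of $k_1,\dots,k_{i-1}$. Given $k\ne0$, let $i$ be the least index such that $k=\sum_{j\le i}c_jk_j$. Then $|\ell k|\ge|\ell k_i|$. Cramer's rule gives $|c_j|\le R^n$, so $|\ell k|\le nR^n|\ell k_i|$.
\end{proof}

\subsection{Proof of Theorem \ref{S3}}
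As $\eta_A\le C$, we may assume that $N$ is large. Fix $Z_0$ and put $K=N^{14(n+1)}$. After translating $a$, we may assume that $\Lambda(Z_0)=0$. For $r>0$ and $k\in\Z^n$ write
\[
k\cdot\Lambda(Z_0\circ\delta_rZ)=\xi_k\cdot X+\zeta_k\cdot Y+\tau_kt .
\]
The frequencies $\xi_k,\zeta_k,\tau_k$ are linear in $k$, and are proportional to $r$, $r^3$, $r^2$ respectively. Let $\cK=\{k\in\Z^n\mid|k|\le N^2\}$. Call $r$ \emph{good} if, for all $k\in\cK$, none of the numbers
\[
|\xi_k|^2,\qquad|\zeta_k|,\qquad|\tau_k|,\qquad|\zeta_k|/|\xi_k|^2\quad(\text{if }\xi_k\ne0)
\]
lies in $(1/K,K)$. These numbers are proportional to $r^2$, $r^3$, $r^2$ and $r$. By Lemma \ref{count}, all but $C\log N$ of the scales $r=2^j$ are good. So \eqref{few} follows if we show that $\eta_A(Z_0,r)\le C(\Theta(1/N)+1/N)$ for good $r$.

Rescale to $Z_0=0$ and $r=1$. Let $\cK_d$ and $\cK_s$ consist of all $k\in\cK$ which satisfy the first and the third condition in \eqref{types}, respectively. Since $r$ is good,
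\begin{equation}\label{rest}
|\xi_k|^2\le1/K\quad\text{or}\quad|\zeta_k|\ge K|\xi_k|^2\ge K^2,\qquad\text{for }k\in\cK\setminus\cK_d .
\end{equation}
Hence the remaining modes satisfy the second condition in \eqref{types}.

\smallskip
\emph{Step 1: the corrector.} Let $a_N$ be a mollification of $a$ at scale $1/N$. It has values in $\Mk$, and $|a-a_N|\le\Theta(1/N)$ and $\|a_N\|_{C^j}\le C_jN^j$. Let $\mathsf D$ and $\mathsf D_t$ be the Fourier multipliers on $\T^n$ with symbols $i\xi_k$ and $i\tau_k$. Let $\mathcal V$ be the space of real trigonometric polynomials with spectrum in the symmetric set $\cK_d$. Since $\mathsf D_t$ is skew, for each $e\in\R^m$ there is a unique $\chi\in\mathcal V$ such that
\begin{equation}\label{gal}
\int_{\T^n}a_N^\top(e+\mathsf D\chi)\cdot\mathsf D\varphi-\varphi\,\mathsf D_t\chi=0\qquad\text{for all }\varphi\in\mathcal V .
\end{equation}

Let $|e|=1$, $P=e+\mathsf D\chi$ and $G=a_N^\top P$. The space $\mathcal V$ is invariant under differentiation on the torus. Testing with $\partial^{2\gamma}\chi$ and using induction on $|\gamma|$ gives
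\[
\|P\|_{H^j(\T^n)}+\|G\|_{H^j(\T^n)}\le C_jN^j ,
\]
with constants independent of the frequencies. Let $F$ be the part of the Fourier series of $G$ with $k\in\cK$. By the Cauchy--Schwarz inequality, with $j=0$ and $j=2n+1$,
\[
b\le CN^n,\qquad\|G-F\|_\infty\le CN^{-n-1},
\]
where $b$ is as in Lemma \ref{modes}. Also, \eqref{gal} says that $\xi_k\cdot F_k+\tau_k\chi_k=0$ on $\cK_d$. From now on we regard all these objects as functions of $Z$, by composition with $\Lambda$. Define a real matrix $\bar A$ by $\bar A^\top e=\bar F$.

\smallskip
\emph{Step 2: ellipticity of $\bar A$.} Fix $\phi\in C_0^\infty(Q_2)$ with $\phi\ge0$, $\int\phi=1$ and $\phi\ge1/C$ on $Q_1$. We claim that
\begin{equation}\label{divcurl}
\int\phi P=e+O(N^{-1}),\quad\int\phi G=\bar F+O(N^{-1}),\quad\int\phi\,G\cdot P=\bar F\cdot e+O(N^{-1}).
\end{equation}
We may replace $G$ by $F$. We have $|\int\phi e_k|\le CK^{-1/2}$ as soon as one of $|\xi_k|,|\zeta_k|,|\tau_k|$ is at least $K^{1/2}/2$. This gives the first two relations. For the third we must estimate $\int\phi F\cdot\nabla\chi$.

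Let $F_d$ be the diffusive part of $F$. Then $\nabla\cdot F_d=-\partial_t\chi$, so
\[
\int\phi F_d\cdot\nabla\chi=-\int\chi F_d\cdot\nabla\phi-\frac12\int\chi^2\partial_t\phi=O(b^2K^{-1/2}).
\]
The rest involves the integrals $\int\phi e_{k+l}$ with $l\in\cK_d$ and $k\in\cK\setminus\cK_d$. Suppose that $|\xi_k+\xi_l|<K^{1/2}/2$. Then the second alternative holds in \eqref{rest}, and $|\xi_l|\le2|\xi_k|$. It follows that $|\zeta_l|\le4|\xi_k|^2/K$, and so $|\zeta_k+\zeta_l|\ge K^2/2$. In all cases, therefore, $|\int\phi e_{k+l}|\le CK^{-1/2}$, and \eqref{divcurl} follows.

Pointwise, $\kappa\,G\cdot P\ge\max\{|P|^2,|G|^2\}$. By \eqref{divcurl} and Jensen's inequality we obtain first $|\bar F|\le C$, and then
\[
\|P\|_{L^2(Q_1)}\le C,\qquad\kappa\,\bar A^\top e\cdot e\ge\max\{1,|\bar A^\top e|^2\}-C/N .
\]
Since $\kappa>1$, convexity shows that $\bar A'=(1-s)\bar A+sI\in\Mk$ for $s=C'/N$, with $C'$ large enough.

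\smallskip
\emph{Step 3: conclusion.} We have
\[
\|A^\top P-F\|_{L^2(Q_1)}\le\Theta(1/N)\|P\|_{L^2(Q_1)}+C\|G-F\|_\infty\le C(\Theta(1/N)+1/N),
\]
and $bK^{-1/7}\le C/N$. Apply Lemma \ref{modes} with $e$ running through the coordinate vectors. This gives $\cE(A,\bar A')\le\cE(A,\bar A)+C/N\le C(\Theta(1/N)+1/N)$, which proves \eqref{few}.

Finally, take $N=2^i$, $i\ge1$, and arrange the numbers $\eta_A(Z_0,2^j)$ in decreasing order. Those of rank larger than $Ci$ are at most $C(\Theta(2^{-i})+2^{-i})$. Hence $\cD_\nu(A)\le C+C\sum_i\Theta(2^{-i})^\nu$, which gives the last assertion of the theorem.\qed

\section{Applications to homogenization: Theorem \ref{T3}}\label{s8}

The operator on the left in \eqref{cell} is skew and commutes with Fourier truncation. So Galerkin's method gives a unique solution, and the energy identity shows that $\bar a(V),\bar a_\infty\in\Mk$. By uniqueness and weak compactness, $\bar a(V)$ is continuous in $V$. Let $\chi^*$ solve the adjoint cell problem
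\[
-(\partial_\st-V\cdot\nabla_\sy)\chi^*=\nabla_\sx\cdot\big(a^\top(e+\nabla_\sx\chi^*)\big).
\]
Testing each cell problem with the solution of the other gives $\langle a^\top(e+\nabla_\sx\chi^*)\rangle=\bar a(V)^\top e$.

We first prove that, for every $Z_0=(X_0,Y_0,t_0)$,
\begin{equation}\label{limE}
\lim_{r\to0}\limsup_{\eps\to0}\cE(A^\eps,\bar A(X_0);Z_0,r)=0 .
\end{equation}
Let $\chi^*$ be the adjoint corrector with $V=0$ if $\beta<2$, and with $V=X_0$ if $\beta=2$. If $\beta>2$, let it be the adjoint corrector for the $\sy$-mean of $a$. In all three cases put $G=a^\top(e+\nabla_\sx\chi^*)$. Then $\langle G\rangle=\bar A(X_0)^\top e$. Let $\chi_N^*$ and $G_N$ be the truncations of the Fourier series to $|k|\le N$, where $k=(k_1,k_2,k_3)\in\Z^m\times\Z^m\times\Z$. Then
\[
\rho_N:=a^\top(e+\nabla_\sx\chi_N^*)-G_N\to0\quad\text{in }L^2(\T^{2m+1}).
\]

After rescaling $Q_r(Z_0)$ to $Q_1$, the frequencies are
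\[
\xi_k=\frac{rk_1}{\eps},\qquad\zeta_k=\frac{r^3k_2}{\eps^\beta},\qquad\tau_k=r^2\Big(\frac{k_3}{\eps^2}-\frac{k_2\cdot X_0}{\eps^\beta}\Big).
\]
Let $\cK_s=\{0\}$. Let $\cK_d$ consist of the modes with $k_1\ne0$, where for $\beta>2$ we also require $k_2=0$. Let $\cK_t$ contain the remaining modes. For fixed $N$ and small $r$, the conditions \eqref{types} hold with $K=1/(rN)$ once $\eps$ is small enough.

We apply Lemma \ref{modes} with $\chi=(\eps/r)\chi_N^*$ and $F=G_N$, both evaluated at the rescaled fast variables. Then $b=b_N$ is independent of $\eps$ and $r$. By the cell problem, the last sum in $\eta$ vanishes if $\beta\ge2$, and it is $O(\eps^{2-\beta})$ if $\beta<2$. By periodicity, the first term in $\eta$ tends to a fixed multiple of $\|\rho_N\|_2$. Hence the upper limit in \eqref{limE} is at most $C(\|\rho_N\|_2+b_N(rN)^{1/7})$, with the maximum taken over the coordinate vectors $e$. Letting $r\to0$ and then $N\to\infty$ proves \eqref{limE}.

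Now let $f$ be Lipschitz with compact support. The functions $u_\eps-f$ are bounded in the energy norm on bounded time intervals, and the $u_\eps$ are locally equicontinuous. Along a subsequence, $u_\eps\to u$ locally uniformly, and
\[
\nabla u_\eps\rightharpoonup\nabla u,\qquad A^\eps\nabla u_\eps\rightharpoonup F,\qquad|\nabla u_\eps|^2dZ\rightharpoonup\mathfrak m ,
\]
where $\mathfrak m$ is a Radon measure. In particular $Tu=\nabla\cdot F$.

Almost every $Z_0\in D$ is a Lebesgue point of $F$ and of $\nabla u$ with respect to the cylinders $Q_r(Z_0)$, and satisfies $\mathfrak m(Q_r(Z_0))=O(r^\bq)$. Fix such a point, and a function $\phi\in C_0^\infty(Q_1)$ with $\int\phi=1$. Apply Definition \ref{err} to $r^{-1}(u_\eps(Z_0\circ\delta_r\,\cdot)-u_\eps(Z_0))$. By \eqref{poin}, the upper limit as $\eps\to0$ of the norm of this function on $Q_1$ stays bounded as $r\to0$. So \eqref{limE} gives
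\[
\int\phi(Z)\,\big(F-\bar A(X_0)\nabla u\big)(Z_0\circ\delta_rZ)\,dZ\to0\qquad\text{as }r\to0 .
\]
Thus $F=\bar A\nabla u$ a.e., and $u-f$ is the energy solution of $-\cL_{\bar A}(u-f)=\cL_{\bar A}f$. By uniqueness, the whole family converges. The maximum principle extends the convergence to continuous data with compact support, which proves (i).

If $a\in C^\mu$, then $A^\eps$ has the form \eqref{class}. Theorem \ref{T1} gives $\|N_*(u_\eps)\|_p\le C\|f\|_p$, uniformly in $\eps$ and $\beta$. For compactly supported Lipschitz $f$, Fatou's lemma gives the same bound for $\bar u$. These bounds control the solutions locally uniformly in $D$, so the convergence extends by density to all $f\in L^p$. The non-tangential convergence of $\bar u$ to $f$ follows as in Section \ref{s6}. This proves (ii).\qed

\end{document}
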